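\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\DA}{{\cal D}(A)}
\newcommand{\disc}{\mathbb D}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Optimal Resolution for Continuous Data Assimilation\\
Using Interpolant Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the spatial resolution $h$ required
by the nudging algorithm of Azouani, Olson and Titi for the periodic
two-dimensional Navier--Stokes equations. For volume elements, nodal values
and finite elements the algorithm converges exponentially once
$1/h^2\ge c\lambda_1G$, where $G$ is the Grashof number. No logarithmic
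correction is needed. The same condition suffices for an arbitrary
interpolant if the feedback is passed through one Poisson solve. The
condition is optimal: at coarser resolution we construct flows that the
algorithm does not recover, and for Fourier modes and volume elements no
choice of the relaxation parameter prevents this. The construction also
shows that the number of determining modes can be as large as $cG^{4/5}$.
Finally, for no-slip boundary conditions and nodal data we prove convergence
when $1/h^2\ge c\lambda_1G^2\log G$.
\end{abstract}

\section{Introduction}

Continuous data assimilation seeks to reconstruct a solution of a dissipative
evolution equation, whose initial state is unknown, from coarse measurements
recorded continuously in time. The basic quantitative question is how coarse
the measurements may be. We study it for the incompressible two-dimensional
Navier--Stokes equations, written in the functional form recalled in
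Section~2 as
\begin{equation}\label{nse}
 \frac{du}{dt}+\nu Au+B(u,u)=f .
\end{equation}
The domain $\Omega$ is either the periodic square $[0,L]^2$ or a bounded
connected open set with $C^2$ boundary and no-slip boundary conditions. The
size of the force is measured by the Grashof number
\[
 G=\frac1{\nu^2\lambda_1}\limsup_{t\to\infty}|f(t)|,
\]
where $|\cdot|$ is the $L^2$ norm and $\lambda_1$ is the first eigenvalue of
the Stokes operator $A$. We write $\|\varphi\|=|\nabla\varphi|$.

Given observations $I_hu(t)$ at spatial resolution $h$, the algorithm of
Azouani, Olson and Titi \cite{AOT} chooses a relaxation parameter $\mu>0$
and solves
\begin{equation}\label{nudge}
 \frac{dv}{dt}+\nu Av+B(v,v)=f+\mu P_\sigma I_h(u-v),\qquad v(0)=v_0 .
\end{equation}
They proved that $v-u\to0$ exponentially, for a suitable $\mu$, provided
\begin{equation}\label{old}
 1/h^2\ge c\lambda_1G\big(1+\log(1+G)\big)
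\end{equation}
in the periodic case. In the no-slip case they proved it provided
$1/h^2\ge c\lambda_1G^2$, for interpolants that are bounded on $H^1$, a class
that excludes nodal values.

There are reasons to expect that (\ref{old}) is not the final answer. Jones
and Titi \cite{JT} showed that $O(G)$ modes, nodes or volume elements are
determining, and Olson and Titi \cite{OT} showed that direct insertion of
$O(G)$ Fourier modes recovers the solution. The logarithm in (\ref{old}) comes
from the Br\'ezis--Gallouet inequality \cite{BG}, whose sharp form lowers its
power but does not remove it. Related conditions for spatial averages and
nodal values are given by Zhuk, Zayats and Fridman \cite{ZZF}. We know of no
earlier logarithm-free result for (\ref{nudge}) with such data. Even the
power of $G$ has been in doubt. The global attractor has dimension
$O(G^{2/3})$ up to a logarithm \cite{CFT}. Cheskidov and Dai \cite{CD} proved
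a corresponding bound on the number of determining modes for non-intermittent
flows, and asked whether it might hold for all solutions. For nodal data with
no-slip conditions no proof is given in \cite{AOT}. The analysis of Farhat,
Lunasin and Titi \cite{FLT}, which uses only one velocity component, rests on
bounds for $u$ that are exponential in $G^4$.

Our interpolants are linear operators with values in $L^2$ that satisfy
\begin{equation}\label{I}
 |\varphi-I_h\varphi|\le c_0\big(h\|\varphi\|+h^2|A\varphi|\big)
 \qquad\hbox{for all }\varphi\in\DA .
\end{equation}
This includes both classes considered in \cite{AOT}. In the periodic case we
also use an $L^p$ version of (\ref{I}). Write $\delta_yg=g(\cdot+y)-g$. We ask
that, for some $p\in(1,2)$ and some $\alpha\in(2/p-1,1]$,
\begin{equation}\label{II}
 \|\delta_y(\varphi-I_h\varphi)\|_{p}\le
 c_0\min\{1,|y|/h\}^{\alpha}
 \big(h\|\nabla\varphi\|_p+h^2\|\nabla^2\varphi\|_p\big)
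\end{equation}
for all $y\in\R^2$ and $\varphi\in\DA$. The pair $(p,\alpha)$ may be
arbitrarily close to $(2,0)$, where (\ref{II}) follows from (\ref{I}). Volume
elements, nodal values and finite elements on regular meshes satisfy both
conditions; see Lemma~\ref{examples} and the remark after it.

Section 2 collects the functional setting. Section 3 proves convergence in
the periodic case, Section 4 shows that the resolution found there is
optimal, and Section 5 treats no-slip boundary conditions. Our main results
are the following.

\begin{theorem}\label{main}
In the periodic case let $I_h$ satisfy (\ref{I}) and (\ref{II}). There is a
constant $c_1$, depending only on $c_0$, $p$ and $\alpha$, such that if
$\mu>0$ and
\begin{equation}\label{cond}
 c_1\nu\lambda_1G\le\mu\le\frac{\nu}{c_1h^2},
\end{equation}
then $\|u-v\|\to0$ exponentially as $t\to\infty$, for all $u_0,v_0\in V$.
Such a $\mu$ exists whenever $1/h^2\ge c_1^2\lambda_1G$.
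\end{theorem}

\noindent
The proof measures the vorticity of the error in $L^p$ with $p<2$, where the
relevant Sobolev embedding holds without a logarithm. The difficulty is that
the curl of the interpolation error is only a distribution, while the
dissipation in $L^p$ does not control a full derivative of the test function.

Hypothesis (\ref{II}) can be dropped if the same data are fed back through
$A^{-1}$.

\begin{theorem}\label{filter}
In the periodic case let $I_h$ satisfy (\ref{I}) only. The conclusion of
Theorem~\ref{main} holds, with $c_1$ depending only on $c_0$, for the solution
of
\begin{equation}\label{nudge2}
 \frac{dv}{dt}+\nu Av+B(v,v)=f+\frac{\mu^2}{\nu}A^{-1}P_\sigma I_h(u-v).
\end{equation}
If $I_h$ is the projection onto the Fourier modes with $|k|\le1/h$, it also
holds for (\ref{nudge}), provided $1/h^2\ge c_1\lambda_1G$ and
$\mu\ge\nu/(\lambda_1h^4)$.
\end{theorem}

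\noindent
The proof is a variant of the determining-parameter estimates of \cite{JT}.
A different filtering of interpolants is used in \cite{COT}.

We say that (\ref{nudge}) \emph{fails} for a time-periodic force $f$ if there
are time-periodic strong solutions $u$ of (\ref{nse}) and $v$ of
(\ref{nudge}) with $v\not\equiv u$.

\begin{theorem}\label{sharp}
There is a constant $c_2$ with the following properties.

{\rm(a)} Let $I_h$ be the projection onto the Fourier modes with
$|k|\le1/h$, where $h\le L$. Alternatively, for either boundary condition, let
$I_h$ be the volume element interpolant of a finite partition, one of whose
cells contains a disc of diameter $h$. Then for every $\mu>0$ the algorithm
(\ref{nudge}) fails for some force with $G\le c_2/(\lambda_1h^2)$.

{\rm(b)} For either boundary condition, let $I_h$ be any interpolant
satisfying (\ref{I}) and let $0<\mu\le\nu/(c_2h^2)$. Then (\ref{nudge}) fails
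for some force with $G\le c_2\big(1+\mu/(\nu\lambda_1)\big)$.

{\rm(c)} In the periodic case let $h=L/n$ with $n\in\mathbb N$. There is a
time-periodic force with $G\le c_2n^{5/2}$ for which (\ref{nse}) has two
distinct time-periodic solutions that at all times have the same Fourier modes
with $|k|<2\pi/h$, and the same averages over all axis-parallel squares of
side $h$.

The constant is absolute in {\rm(a)} and {\rm(c)}. In {\rm(b)} it depends on
$c_0$ and the shape of $\Omega$.
\end{theorem}

\noindent
Thus $1/h^2\sim\lambda_1G$ is the true threshold for nudging in the periodic
case, and the lower bound on $\mu$ in (\ref{cond}) is sharp as well. Part (c)
does not refer to any algorithm. It shows that $cG^{4/5}$ modes need not be
determining, so the bound $G^{2/3}$ discussed in \cite{CD} does not hold for
all solutions when time-periodic forces are allowed. The examples are built
from the unstable vortex of Vishik \cite{V}, in the compactly supported form
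of Albritton, Bru\'e and Colombo \cite{ABC}. Rescaled copies of this vortex
were used by Kostianko, Ilyin, Stone and Zelik \cite{KISZ} to bound attractor
dimensions from below.

\begin{theorem}\label{noslip}
In the no-slip case let $I_h\varphi=\sum_j\varphi(x_j)\chi_{Q_j}$, where the
$Q_j$ form a finite measurable partition of $\Omega$ into sets of diameter at
most $h$, and $x_j\in Q_j$. Let $u_0,v_0\in V$, and let $\bar G\ge2$ satisfy
$\sup_t|f(t)|\le\nu^2\lambda_1\bar G$ and $|u_0|,|v_0|\le\nu\bar G$. There are
constants $c_3$ and $c_4$, depending only on the shape of $\Omega$, such that
if
\[
 \mu=c_3\nu\lambda_1\bar G^2\qquad\hbox{and}\qquad
 1/h^2\ge c_4\lambda_1\bar G^2\log\bar G,
\]
then $v$ exists for all time and $\|u-v\|\to0$ exponentially as $t\to\infty$.
\end{theorem}

\noindent
The hypotheses on $f$ and $u_0$ hold with $\bar G=G+2$ after a transient, and
one may always take $v_0=0$.

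\section{Preliminaries}

We use the standard setting of \cite{CF}. The spaces $H$ and $V$ are the
closures in $L^2$ and $H^1$ of the smooth divergence-free fields that have
compact support in the no-slip case, or are periodic with zero mean in the
periodic case. The orthogonal projection onto $H$ is $P_\sigma$, and
$A=-P_\sigma\Delta$, $\DA=V\cap H^2$, $B(u,v)=P_\sigma(u\cdot\nabla v)$. The
$L^p$ norm is $\|\cdot\|_p$. Solutions are strong solutions, with initial data
in $V$ and $f\in L^\infty((0,\infty);H)$. After rescaling $u$, $f$, $\mu$ and
time, \emph{we assume from now on that $\nu=1$}.

We shall use the identity $(B(u,v),v)=0$, Agmon's inequality
$\|w\|_\infty^2\le C|w||Aw|$, the bound $\|w\|^2\le|w||Aw|$, and
\begin{equation}\label{lady}
\begin{aligned}
 |(B(w,u),w)|&\le C\|u\||w|\|w\|,\\
 |B(v,w)|&\le C|v|^{1/2}\|v\|^{1/2}\|w\|^{1/2}|Aw|^{1/2}.
\end{aligned}
\end{equation}
In the periodic case $(B(u,u),Au)=0$. Hence
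$\frac d{dt}\|u\|^2+|Au|^2\le|f|^2$, and
\begin{equation}\label{avg}
 \limsup_{t\to\infty}\frac1t\int_0^t|Au|^2\,ds\le(\lambda_1G)^2 .
\end{equation}

If $I_h$ satisfies (\ref{I}) and $\mu h^2$ is small in terms of $c_0$, Young's
inequality gives
\begin{equation}\label{basic}
 \mu|\varphi-I_h\varphi||A\varphi|\le\tfrac14|A\varphi|^2+\tfrac14\mu\|\varphi\|^2 .
\end{equation}
With this bound the Galerkin argument of \cite[Section 2]{AOT} gives a unique
strong solution of (\ref{nudge}), which continues as long as $\|v\|$ stays
bounded. In the periodic case it is global, since $(B(v,v),Av)=0$. The same
argument applies to (\ref{nudge2}), using (\ref{basic2}) below, and to Fourier
projections with any $\mu>0$.

Throughout we write
\[
 w=u-v\qquad\hbox{and}\qquad\xi=w-I_hw .
\]
Subtracting (\ref{nudge}) from (\ref{nse}) gives
\begin{equation}\label{weq}
 \frac{dw}{dt}+Aw+B(v,w)+B(w,u)+\mu w=\mu P_\sigma\xi .
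\end{equation}
In the periodic case, polarizing $(B(u,u),Au)=0$ as in \cite{AOT} yields
\begin{equation}\label{h1}
 \frac12\frac d{dt}\|w\|^2+|Aw|^2+\mu(I_hw,Aw)=(B(w,w),Au).
\end{equation}

The next lemma covers volume elements and nodal values at once.

\begin{lemma}\label{examples}
Partition the periodic square into convex cells $Q_j$ of diameter at most
$h\le2L$, each containing a disc of radius $\kappa h$. Let
$I_h\varphi=\sum_j\chi_{Q_j}\int\varphi\,d\pi_j$, where $\pi_j$ is a
probability measure on $\overline{Q_j}$. Then (\ref{I}) holds, and (\ref{II})
holds for every $p\in(1,2)$ with $\alpha=1/p$. The constant $c_0$ depends only
on $\kappa$ and $p$.
\end{lemma}

\begin{proof}
Let $o_j$ be the oscillation of $\varphi$ over a disc of radius $3h$ centered
in $Q_j$. These discs have bounded overlap. For $1<p\le2$, the embedding
$W^{2,p}\subset C^0$, Poincar\'e's inequality and scaling give
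\[
 h^2\sum_jo_j^p\le CE^p,\qquad\hbox{where}\quad
 E=h\|\nabla\varphi\|_p+h^2\|\nabla^2\varphi\|_p .
\]
The error $g=\varphi-I_h\varphi$ is bounded by $o_j$ within distance $h$ of
$Q_j$. So $\|g\|_p\le CE$, which proves (\ref{I}), and also (\ref{II}) when
$|y|\ge h$. Let $|y|\le h$. If $x$ and $x+y$ lie in the same cell, then
$\delta_yg(x)=\delta_y\varphi(x)$. By convexity, the remaining points of $Q_j$
have area at most $h|y|$. Therefore
\[
 \|\delta_yg\|_p^p\le|y|^p\|\nabla\varphi\|_p^p+h|y|\sum_j(2o_j)^p
 \le C(|y|/h)E^p .\qedhere
\]
\end{proof}

Piecewise linear interpolation on a quasi-uniform triangulation, and
projection onto the modes with $\max_i|k_i|\le1/h$, satisfy the classical bound
$\|g\|_p+h\|\nabla g\|_p\le CE$. They therefore satisfy (\ref{I}), and
(\ref{II}) with $\alpha=1$.

\section{Periodic Boundary Conditions Case}

This section contains the proofs of Theorems \ref{main} and \ref{filter}. Fix
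$p$ and $\alpha$ as in (\ref{II}), and put $p'=p/(p-1)$ and $s=2/p'$. Then
$0<s<1$ and $s+\alpha>1$. Constants $C$ depend only on $c_0$, $p$ and
$\alpha$. We need two lemmas.

\begin{lemma}\label{dual}
Let $\xi\in L^2$ and $g\in H^1$ be periodic, and suppose that for all $y$
\[
 \|\delta_y\xi\|_p\le E\min\{1,|y|/h\}^\alpha
 \qquad\hbox{and}\qquad\|\delta_yg\|_{p'}\le F|y|^s .
\]
Then $\big|\int_\Omega\xi\cdot\nabla^\perp g\big|\le CEFh^{s-1}$.
\end{lemma}

\begin{proof}
Let $k_t$ be the heat kernel on $\R^2$. By Parseval's identity,
\[
 \int_\Omega\xi\cdot\nabla^\perp g
 =2\int_0^\infty\!\!\int_\Omega\nabla(k_t*\xi):\nabla\nabla^\perp(k_t*g)\,dx\,dt .
\]
Since $\nabla k_t$ and $\nabla^2k_t$ have integral zero, the hypotheses give
\[
 \|\nabla k_t*\xi\|_p\le CEt^{-1/2}\min\{1,\sqrt t/h\}^\alpha,\qquad
 \|\nabla^2k_t*g\|_{p'}\le CFt^{s/2-1}.
\]
Finally $\int_0^\infty t^{(s-3)/2}\min\{1,\sqrt t/h\}^\alpha dt=Ch^{s-1}$,
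because $s+\alpha>1$ and $s<1$.
\end{proof}

\begin{lemma}\label{elem}
For $\varepsilon>0$ let $\rho(r)=(r^2+\varepsilon^2)^{1/2}$,
$\gamma(r)=r\rho(r)^{p-2}$ and $\zeta(r)=\int_0^r\sqrt{\gamma'}$. Then
$(p-1)\rho^{p-2}\le\gamma'\le\rho^{p-2}$ and, with $C$ independent of
$\varepsilon$,
\[
 |\gamma(a)-\gamma(b)|^{p'}\le C|\zeta(a)-\zeta(b)|^2
 \qquad\hbox{for all }a,b\in\R .
\]
\end{lemma}

\begin{proof}
The first claim follows from $\gamma'=\rho^{p-4}((p-1)r^2+\varepsilon^2)$. Let
$m=|a|+|b|+\varepsilon$. Between $a$ and $b$ we have $\rho\le m$, so
$|\zeta(a)-\zeta(b)|^2\ge(p-1)m^{p-2}|a-b|^2$. If $|a-b|\le m/4$, then
$\rho\ge m/8$ between $a$ and $b$. Otherwise we use
$|\gamma(a)-\gamma(b)|\le2m^{p-1}$. In both cases
$|\gamma(a)-\gamma(b)|\le8m^{p-2}|a-b|$. Since $|a-b|\le m$, $p'>2$ and
$(p-1)p'=p$, we have $(m^{p-2}|a-b|)^{p'}\le m^{p-2}|a-b|^2$.
\end{proof}

Theorem \ref{main} follows from the next estimate, which is linear in $|Au|$.

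\begin{proposition}\label{lp}
Let $I_h$ satisfy (\ref{I}) and (\ref{II}), and let $\mu h^2$ be sufficiently
small. Then $\theta=\curl w$ satisfies
\[
 \|\theta(t)\|_p\le\|\theta(0)\|_p
 \exp\Big\{-\frac{\mu t}2+C\int_0^t|Au|\,d\tau\Big\}.
\]
\end{proposition}

\begin{proof}
Let $\omega=\curl u$, so that $|\nabla\omega|=|Au|$. The curl of (\ref{weq}) is
\begin{equation}\label{theq}
 \partial_t\theta-\Delta\theta+v\cdot\nabla\theta+w\cdot\nabla\omega+\mu\theta
 =\mu\curl\xi .
\end{equation}
With the notation of Lemma \ref{elem}, set
\[
 g=\gamma(\theta),\qquad Y=\int_\Omega\rho(\theta)^p,\qquad
 D=\int_\Omega\gamma'(\theta)|\nabla\theta|^2=\|\nabla\zeta(\theta)\|_2^2 .
\]
Locally in time $\theta\in L^2H^1$ and $\partial_t\theta\in L^2H^{-1}$, and
$\gamma'$ is bounded. We may therefore test (\ref{theq}) with $g$. The
transport term vanishes and $\int\theta g\ge Y-\varepsilon^pL^2$, so
\begin{equation}\label{Yeq}
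 \frac1p\frac{dY}{dt}+D+\mu Y\le
 \Big|\int(w\cdot\nabla\omega)g\Big|
 +\mu\Big|\int\xi\cdot\nabla^\perp g\Big|+\mu\varepsilon^pL^2 .
\end{equation}

We have $\|\theta\|_p\le Y^{1/p}$ and $\|g\|_{p'}\le Y^{1/p'}$. H\"older's
inequality and the lower bound on $\gamma'$ give
$\|\nabla\theta\|_p\le CD^{1/2}Y^{1/p-1/2}$. By the Sobolev and
Calder\'on--Zygmund inequalities, whose constants do not depend on $L$,
\begin{equation}\label{cz}
 \|w\|_{2p/(2-p)}+\|\nabla w\|_p\le C\|\theta\|_p,\qquad
 \|\nabla^2w\|_p\le C\|\nabla\theta\|_p .
\end{equation}
Hence
\[
 \Big|\int(w\cdot\nabla\omega)g\Big|\le\|w\|_{2p/(2-p)}|Au|\,\|g\|_{p'}\le C|Au|Y .
\]

For the interpolation error, Lemma \ref{elem} gives
\[
 \|\delta_yg\|_{p'}^{p'}\le C\|\delta_y\zeta(\theta)\|_2^2\le C|y|^2D .
\]
By (\ref{II}) and (\ref{cz}), Lemma \ref{dual} applies with $F=CD^{1/p'}$ and
$E=C(hY^{1/p}+h^2D^{1/2}Y^{1/p-1/2})$. Thus
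\[
 \Big|\int\xi\cdot\nabla^\perp g\Big|\le
 C(h^2D)^{1/p'}Y^{1/p}+C(h^2D)^{1/p'+1/2}Y^{1/p-1/2}\le\frac Y2+Ch^2D,
\]
where the last step is Young's inequality: in each product the exponents are
positive and sum to one. If $C\mu h^2\le1$, then (\ref{Yeq}) becomes
\[
 \frac1p\frac{dY}{dt}\le\Big(C|Au|-\frac\mu2\Big)Y+\mu\varepsilon^pL^2 .
\]
Apply Gronwall's inequality and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{avg}), $\limsup t^{-1}\int_0^t|Au|\le\lambda_1G$. If $c_1$ is large,
Proposition \ref{lp} and (\ref{cz}) give $|w(t)|\le Ke^{-\mu t/4}$, where $K$
depends on the solutions. Agmon's inequality gives
$|(B(w,w),Au)|\le C|w||Aw||Au|$. Together with (\ref{h1}) and (\ref{basic}) this
yields
\[
 \frac d{dt}\|w\|^2+\mu\|w\|^2\le C|Au|^2|w|^2 .
\]
Using (\ref{avg}) once more, $\|w(t)\|^2\le K'(1+t)e^{-\mu t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filter}]
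Let $\Phi=|Aw|^2+\mu^2|w|^2$, so that $\Phi\ge2\mu|w||Aw|\ge2\mu\|w\|^2$. For
(\ref{nudge2}), the identity (\ref{h1}) is replaced by
\[
 \frac12\frac d{dt}\|w\|^2+\Phi=(B(w,w),Au)+\mu^2(\xi,w).
\]
By (\ref{I}), if $\mu h^2$ is small,
\begin{equation}\label{basic2}
 \mu^2|\xi||w|\le c_0\big((\mu h^2)^{1/2}+\mu h^2\big)\Phi\le\Phi/4 .
\end{equation}
Agmon's inequality gives $\|w\|_\infty^2\le C\Phi/\mu$, and so
\begin{equation}\label{nl}
 |(B(w,w),Au)|\le\|w\|_\infty\|w\||Au|\le\Phi/4+C\mu^{-1}|Au|^2\|w\|^2 .
\end{equation}
Therefore $\frac d{dt}\|w\|^2\le(C\mu^{-1}|Au|^2-2\mu)\|w\|^2$, and the first
assertion follows from (\ref{avg}).

For the Fourier projection with $\mu\ge1/(\lambda_1h^4)$ we have
\[
 |Aw|^2+\mu(I_hw,Aw)\ge\tfrac12\big(|Aw|^2+h^{-4}|w|^2\big).
\]
Insert this in (\ref{h1}), and use (\ref{nl}) with $h^{-2}$ in place of $\mu$.
The result is $\frac d{dt}\|w\|^2\le(Ch^2|Au|^2-h^{-2})\|w\|^2$, and
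(\ref{avg}) again applies.
\end{proof}

\section{Optimality of the Resolution Condition}

We turn to Theorem \ref{sharp}. A vortex of diameter $\ell$ and fixed Reynolds
number is sustained by a force of $L^2$ norm $C\ell^{-2}$. We show that when
$\ell\ll h$ the feedback does not suppress its instability. In this section
all spaces are complexified, and $\disc_r$ is the disc of radius $r$ centered
at the origin.

We use the following result of Vishik \cite{V}, in the form given in
\cite[Section 2.2, Theorem 2.1 and Proposition 2.2]{ABC}. For $m\ge2$ let
$L^2_m$ consist of the functions in $L^2(\R^2)$ that are invariant under
rotation by $2\pi/m$. On this space the Biot--Savart law
$\nabla^\perp\Delta^{-1}$ is well defined, and the velocity has mean zero on
each $\disc_r$.

\begin{theorem}[\cite{V,ABC}]\label{vishik}
There are $m\ge2$ and a smooth compactly supported field
$\bar u=\eta(|x|)x^\perp$, with vorticity $\bar\omega$, such that
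${\cal K}\theta=(\nabla^\perp\Delta^{-1}\theta)\cdot\nabla\bar\omega$ is compact
on $L^2_m$, and $\lambda_0+\bar u\cdot\nabla+{\cal K}$ has a nontrivial kernel
in $L^2_m$ for some $\lambda_0$ with $\re\lambda_0>0$.
\end{theorem}

A \emph{test field} is a smooth, compactly supported, divergence-free field on
$\R^2$. Test fields are dense in the space $X$ of divergence-free fields in
$H^1(\R^2)$. For a real test field $U$ put
\[
 a(\lambda;w,z)=\int\lambda w\cdot\bar z+\nabla w:\nabla\bar z
 -(U\otimes w+w\otimes U):\nabla\bar z .
\]
Call $\lambda$ an \emph{eigenvalue of $U$} if $a(\lambda;W,\cdot)=0$ on $X$ for
some nonzero $W\in X$. The next lemma is the usual passage from inviscid to
viscous instability (compare \cite{ABC,KISZ}); we include a proof.

\begin{lemma}\label{visc}
There are a real test field $U$, an eigenvalue $\lambda_*$ of $U$, and a circle
$\Gamma\subset\{\re\lambda>0\}$ centered at $\lambda_*$ that contains no
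eigenvalue of $U$.
\end{lemma}

\begin{proof}
For $\varepsilon\ge0$ and $\re\lambda>0$, the operator
$R_\varepsilon(\lambda)=(\lambda+\bar u\cdot\nabla-\varepsilon\Delta)^{-1}$ has
norm at most $1/\re\lambda$ on $L^2_m$. Smooth compactly supported functions
form a core for $\bar u\cdot\nabla$, so $R_\varepsilon\to R_0$ strongly as
$\varepsilon\to0$, locally uniformly in $\lambda$. As ${\cal K}$ is compact,
$F_\varepsilon=1+R_\varepsilon{\cal K}$ converges to $F_0$ in norm, locally
uniformly in $\lambda$. By the analytic Fredholm theorem, $F_0$ is invertible on
a small circle about $\lambda_0$. If $F_\varepsilon$ were invertible inside that
circle along a sequence $\varepsilon\to0$, the maximum principle would bound
$F_\varepsilon(\lambda_0)^{-1}$ uniformly. This is impossible, since
$F_0(\lambda_0)$ has a kernel.

Hence there are $\varepsilon>0$, $\re\lambda>0$ and a nonzero
$\theta\in L^2_m\cap H^2$ such that, with $W=\nabla^\perp\Delta^{-1}\theta$,
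\[
 \lambda\theta=\nabla\cdot(\varepsilon\nabla\theta-\bar u\theta-W\bar\omega).
\]
So $\theta$ is the divergence of an $L^2$ field, and therefore $W\in X$. Thus
$\lambda_*=\lambda/\varepsilon$ is an eigenvalue of $U=\bar u/\varepsilon$. For
$\re\lambda>0$ the form $a$ is a compact perturbation of a coercive form, and it
is coercive for large real $\lambda$. The eigenvalues in the right half-plane
are therefore isolated, which provides $\Gamma$.
\end{proof}

Fix $U$, $\lambda_*$ and $\Gamma$. The instability persists in large domains,
and under any nonnegative feedback that asymptotically does not see test
fields.

\begin{proposition}\label{persist}
Let $\Omega_n\supset\disc_{R_n}$ be open sets, with $R_n\to\infty$. Let $V_n$ be
a closed subspace of $H^1(\Omega_n)$ that consists of divergence-free fields and
contains the test fields supported in $\disc_{R_n}$. Let $q_n$ be a bounded
nonnegative Hermitian form on $V_n$. Suppose that for every test field $\varphi$
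there are $\varphi_n\in V_n$ with $q_n(\varphi_n,\varphi_n)=0$ and
$\|\varphi_n-\varphi\|_{H^1(\Omega_n)}\to0$. Let
${\cal A}_n(\lambda)\colon V_n\to V_n^*$ be the operator of the form
$a(\lambda;\cdot,\cdot)+q_n$. Then for all large $n$:

{\rm(i)} $\|{\cal A}_n(\lambda)^{-1}\|\le C$ on $\Gamma$, with $C$ independent
of $n$;

{\rm(ii)} ${\cal A}_n(\lambda)$ has a nontrivial kernel for some $\lambda$ inside
$\Gamma$.
\end{proposition}

\begin{proof}
Let $S$ be the support of $U$. On and inside $\Gamma$, the operator
${\cal A}_n(\lambda)$ is coercive plus compact, hence Fredholm of index zero, and
\begin{equation}\label{gard}
 \|w\|_{H^1(\Omega_n)}\le C\|{\cal A}_n(\lambda)w\|_{V_n^*}+C\|w\|_{L^2(S)} .
\end{equation}
Note also that $q_n(\varphi_n,\cdot)=0$, by the Cauchy--Schwarz inequality.

If (i) is false, then along a subsequence there are $w_n\in V_n$ of norm one and
$\lambda^{(n)}\to\lambda$ in $\Gamma$ with ${\cal A}_n(\lambda^{(n)})w_n\to0$. We
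may assume that $w_n$ converges to some $w\in X$, weakly in $H^1_{\rm loc}$ and
strongly in $L^2(S)$. By (\ref{gard}), $w\ne0$. Testing with $\varphi_n$ gives
$a(\lambda;w,\varphi)=0$ for every test field $\varphi$, contrary to the choice
of $\Gamma$.

For (ii), let $W$ be an eigenfunction for $\lambda_*$ with $\|W\|_{H^1}=1$. Given
$\varepsilon>0$, choose a test field $\varphi$ with
$\|\varphi-W\|_{H^1}\le\varepsilon$, supported in $\disc_r$ with $r\ge1$. Let
$R_n\ge2r$ and $z\in V_n$. On $\disc_{2r}$ write $z=\nabla^\perp\psi$, where
$\psi$ has mean zero. Put $\tilde z=\nabla^\perp(\chi(x/r)\psi)$, where
$\chi\in C_c^\infty(\disc_2)$ is fixed and equals one on $\disc_1$. Then
$\tilde z\in X$ and $\tilde z=z$ on $\disc_r$. By Poincar\'e's inequality
$\|\tilde z\|_{H^1}\le C\|z\|_{H^1(\Omega_n)}$, with $C$ independent of $r$.
Hence
\[
 |a(\lambda_*;\varphi,z)|=|a(\lambda_*;\varphi-W,\tilde z)|
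 \le C\varepsilon\|z\|_{H^1(\Omega_n)},
\]
and so $\|{\cal A}_n(\lambda_*)\varphi_n\|_{V_n^*}\le C\varepsilon+o(1)$. If (ii)
failed along a subsequence, then (i) and the maximum principle would give
$\|{\cal A}_n(\lambda_*)^{-1}\|\le C$. This would imply
$1-\varepsilon\le C\varepsilon$, which is false for small $\varepsilon$.
\end{proof}

We next convert an instability into exact solutions. Write
${\cal B}_{\bar U}w=B(\bar U,w)+B(w,\bar U)$.

\begin{lemma}\label{neutral}
Let $\bar U\in\DA$ be real and smooth on $\overline\Omega$. Let
$M\colon\DA\to H$ be a real linear operator with $|Mw|\le\frac14|Aw|+K|w|$ for
some $K$, and put $T_s=A+s{\cal B}_{\bar U}+M$. Suppose that $-T_0$ has no
eigenvalue with $\re\lambda\ge0$, while $-T_1$ has one with $\re\lambda>0$. Then
there are a time-periodic force $f$ with
\[
 \sup_t|f(t)|\le2\big(|A\bar U|+|B(\bar U,\bar U)|\big)
\]
and time-periodic $u\not\equiv v$ such that $u$ solves (\ref{nse}) and
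\[
 \frac{dv}{dt}+Av+B(v,v)=f+M(u-v).
\]
If $A$, ${\cal B}_{\bar U}$ and $M$ commute with a translation, and the
hypotheses hold on the subspace of fields that change sign under it, then $u-v$
may be taken in that subspace.
\end{lemma}

\begin{proof}
For $0\le s\le1$ we have $|(T_s-A)w|\le\frac12|Aw|+K'|w|$. For $\re\lambda\ge0$
we have $|(\lambda+A)w|\ge\max\{|Aw|,|\lambda||w|\}$. So $\lambda+T_s$ is
invertible when $\re\lambda\ge0$ and $|\lambda|\ge4K'$, and its inverse is
compact. If no $T_s$ had an imaginary eigenvalue, the Riesz projection of $-T_s$
for the right half-plane would be continuous in $s$. Its rank would then be
constant, contrary to the hypotheses.

Hence $(i\tau+T_s)W=0$ for some $s\in[0,1]$, some real $\tau$ and some nonzero
$W\in\DA$. After multiplying $W$ by a constant, $z=\re(e^{i\tau t}W)$ is a
nonzero real solution of $dz/dt+T_sz=0$ that is as small as we please. Put
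\[
 u=s\bar U+z,\qquad v=s\bar U-z,\qquad f=\frac{du}{dt}+Au+B(u,u).
\]
Since $B(u,u)-B(v,v)=2s{\cal B}_{\bar U}z$, the field $v$ solves the stated
equation. As $W\to0$, the force tends to $sA\bar U+s^2B(\bar U,\bar U)$ in $H$,
uniformly in time. The same proof applies within the subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $U_\ell(x)=\ell^{-1}U(x/\ell)$, so that
\begin{equation}\label{cost}
 |\Delta U_\ell|+|U_\ell\cdot\nabla U_\ell|=C\ell^{-2}.
\end{equation}
Under the dilation $x\mapsto x/\ell$, the operator
$\ell^2(A+{\cal B}_{U_\ell})$ becomes the operator $A+{\cal B}_U$ on
$\Omega/\ell$. In the periodic case we place the origin at the center of the
period square.

(a) In the volume element case, put the origin at the center of the given disc.
We claim that there is an absolute $\delta>0$ such that, for $\ell=\delta h$ and
every $\mu>0$, the operator $-(A+{\cal B}_{U_\ell}+\mu P_\sigma I_h)$ has an
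eigenvalue with positive real part.

If not, take a sequence of counterexamples with $\ell/h\to0$. Apply
Proposition \ref{persist} on $\Omega/\ell$, with $q_n$ the dilated form of
$\ell^2\mu I_h$. This form is nonnegative and Hermitian, because $I_h$ is an
orthogonal projection. A test field $\varphi$ has integral zero and eventually
lies in one dilated cell, so for volume elements we take $\varphi_n=\varphi$. For
Fourier modes we take $\varphi_n=\varphi-I_h\varphi$. There are at most
$C(L/h)^2$ observed modes and the dilated square has area $(L/\ell)^2$. Hence
$\|I_h\varphi\|_{H^1}\le C(\ell/h)\|\varphi\|_1\to0$. Conclusion (ii) now gives an
eigenfunction in $V$, and hence in $\DA$. This contradiction proves the claim.

Since $A+\mu P_\sigma I_h$ is positive definite, Lemma \ref{neutral} applies with
$\bar U=U_\ell$ and $M=\mu P_\sigma I_h$. By (\ref{cost}), $\sup|f|\le Ch^{-2}$.

(b) Put the origin at the center of a disc of maximal radius $r_\Omega$ in
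$\Omega$, and let $\ell=\delta\min\{\mu^{-1/2},r_\Omega\}$. Work on $\Omega/\ell$
with $T=A+{\cal B}_U$. By Proposition \ref{persist} with $q_n=0$, for all small
$\delta$ the operator $-T$ has an eigenvalue inside $\Gamma$, and
\[
 |w|+\|w\|+|Aw|\le C|(\lambda+T)w|\qquad\hbox{for }\lambda\in\Gamma .
\]
Here $C$ is absolute, and the bound on $|Aw|$ follows from the equation and the
bound in $H^1$. By (\ref{I}), the dilation $\tilde M$ of $\ell^2\mu P_\sigma I_h$
satisfies
\[
 |\tilde Mw|\le\big(\delta^2+c_0\delta(\mu h^2)^{1/2}+c_0\mu h^2\big)
 \big(|w|+\|w\|+|Aw|\big).
\]
If $\delta$ and $\mu h^2$ are small, then $\lambda+T+t\tilde M$ is invertible on
$\Gamma$ for $0\le t\le1$. By continuity of the Riesz projection,
$-(T+\tilde M)$ has an eigenvalue inside $\Gamma$.

On the other hand, testing with $Aw$ and using (\ref{basic}) shows that
$-(A+\mu P_\sigma I_h)$ has no eigenvalue with $\re\lambda\ge0$. The bound on
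$M=\mu P_\sigma I_h$ required in Lemma \ref{neutral} follows from (\ref{I}). That
lemma gives failure with $\sup|f|\le C(\mu+r_\Omega^{-2})$, and
$r_\Omega^{-2}/\lambda_1$ depends only on the shape of $\Omega$.

(c) Let $\ell=\delta h$, and let $\bar U$ be the sum of the $2n$ translates of
$U_\ell$ by multiples of $(h/2,0)$. For small $\delta$ their supports are
disjoint. Consider the fields in $V$ that satisfy
\begin{equation}\label{anti}
 z(x_1+h/2,x_2)=-z(x_1,x_2).
\end{equation}
On these fields the form of $\lambda+A+{\cal B}_{\bar U}$ is $2n$ times its
integral over the strip $|x_1|<h/4$, where $\bar U=U_\ell$. Apply
Proposition \ref{persist} to the dilated strip, with $V_n$ the restrictions of
these fields and $q_n=0$. It shows that, for an absolute $\delta>0$, the operator
$-(A+{\cal B}_{\bar U})$ has an eigenvalue with positive real part on this
subspace.

Lemma \ref{neutral} with $M=0$ now gives two solutions of (\ref{nse}) whose
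difference satisfies (\ref{anti}). By (\ref{cost}) and the disjointness of the
supports, $\sup|f|\le C\sqrt n\,h^{-2}$, that is, $G\le Cn^{5/2}$. A field
satisfying (\ref{anti}) contains only wave numbers for which $k_1$ is an odd
multiple of $2\pi/h$, and its integral over every horizontal segment of length
$h$ vanishes.
\end{proof}

\section{No-slip Dirichlet Boundary Conditions Case}

It remains to prove Theorem \ref{noslip}. After a dilation $\lambda_1=1$, and we
write $G$ for $\bar G$. Constants $C$ depend only on the shape of $\Omega$. The
idea is to add to the energy the enstrophy $\|w\|^2$, multiplied by a weight
$\beta(t)$ that becomes small whenever the enstrophy can grow quickly. For nodal
data this costs only a factor $\log(1/\beta)$, whose time average is of order
$\log G$.

\begin{lemma}\label{nodal}
Let $I_h$ be as in Theorem \ref{noslip}. For $\varphi\in\DA$ and $\beta>0$,
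\[
 |\varphi-I_h\varphi|^2\le Ch^2\Lambda\big(\|\varphi\|^2+\beta|A\varphi|^2\big),
 \qquad\hbox{where}\quad\Lambda=1+\log_+(h^2/\beta).
\]
In particular, taking $\beta=h^2$, (\ref{I}) holds.
\end{lemma}

\begin{proof}
Extend $\varphi$ to $\R^2$ so that $\|\nabla\varphi\|_2\le C\|\varphi\|$ and
$\|\nabla^2\varphi\|_2\le C|A\varphi|$. On any disc $\disc$ of radius $2h$, the
Br\'ezis--Gallouet inequality \cite{BG} in additive form gives, for $0<\eta\le1$,
\[
 (\osc_{\disc}\varphi)^2\le C\big(1+\log(1/\eta)\big)\|\nabla\varphi\|_{L^2(\disc)}^2
 +C\eta h^2\|\nabla^2\varphi\|_{L^2(\disc)}^2 .
\]
Cover the plane by a grid of squares of side $h$. On each square the
interpolation error is bounded by the oscillation over the concentric disc of
radius $2h$. Sum over the squares and take $\eta=\min\{1,\beta/h^2\}$.
\end{proof}

\begin{lemma}\label{weight}
Let $b\ge0$ on $[0,T]$, and suppose $\int_Jb\le N$ for every subinterval $J$ of
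length at most one, where $N\ge2$. Let $\beta'=\frac14-b\beta$ with $\beta(0)=0$,
and let $\Lambda=1+\log_+(h^2/\beta)$. If $\mu\ge2$ and $\mu h^2\le1$, then
\[
 \mu\int_s^t\Lambda\le C\big(1+\mu(t-s)\big)\log N\qquad\hbox{for }0\le s\le t\le T .
\]
\end{lemma}

\begin{proof}
It suffices to consider an interval $J$ of length at most $1/\mu$. We have
\begin{equation}\label{beta}
 \beta(t)=\frac14\int_0^t\exp\Big(-\int_s^tb\Big)ds .
\end{equation}
Let $y\ge\mu$. If $t\ge1/y$ and $\int_{t-1/y}^tb\le1$, then $\beta(t)\ge1/(12y)$.
By Chebyshev's inequality and Fubini's theorem, the remaining $t\in J$ have
measure at most $(1+N)/y$. Since $h^2\le1/\mu$, it follows that
\[
 \mu\,\big|\{t\in J:h^2/\beta(t)>r\}\big|\le\min\{1,12(1+N)/r\}
 \qquad\hbox{for }r\ge1 .
\]
Integrate this against $dr/r$ over $[1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noslip}]
We take $c_3$ large and then $c_4$ large, so that $\mu\ge2$, $\mu h^2\le1$ and
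(\ref{basic}) holds. The energy and enstrophy inequalities for $u$ give, with
$m=1+\|u\|^2$,
\begin{equation}\label{ubd}
 |u|\le G,\qquad\int_s^t\|u\|^2\le G^2(1+t-s),\qquad m'\le CG^2m^2 .
\end{equation}
Test (\ref{weq}) with $Aw$, and use (\ref{basic}), (\ref{lady}) and Agmon's
inequality, to obtain
\begin{equation}\label{wh1}
 \frac d{dt}\|w\|^2+|Aw|^2\le C|v|^2\|v\|^2\|w\|^2+C\|u\|^4|w|^2 .
\end{equation}

Define $\beta$ and $\Lambda$ as in Lemma \ref{weight}, with
\[
 b=\mu+C_*\big(G^2m+|v|^2\|v\|^2\big),
\]
where $C_*$ exceeds the constants in (\ref{ubd}) and (\ref{wh1}) by one. Then
$(\beta m)'\le m(\frac14-G^2\beta m)$, so $G^2\beta m\le\frac14$. Consequently
(\ref{wh1}) yields
\begin{equation}\label{bw}
 \frac d{dt}\big(\beta\|w\|^2\big)+\mu\beta\|w\|^2+\beta|Aw|^2
 \le\tfrac14\|w\|^2+CG^{-2}\|u\|^2|w|^2 .
\end{equation}
By Lemma \ref{nodal}, for every $r\ge0$,
\begin{equation}\label{xir}
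 2\mu|\xi|r\le\tfrac14\big(\|w\|^2+\beta|Aw|^2\big)+C\mu^2h^2\Lambda r^2 .
\end{equation}

Let ${\cal E}=|w|^2+\beta\|w\|^2$ and ${\cal F}=|v|^2+\beta\|w\|^2$. Test
(\ref{weq}) with $2w$, add (\ref{bw}), and use (\ref{lady}) and (\ref{xir}) with
$r=|w|$. This gives
\begin{equation}\label{E}
 {\cal E}'+\mu{\cal E}\le C\big(\|u\|^2+\mu^2h^2\Lambda\big){\cal E}.
\end{equation}
Next test (\ref{nudge}) with $2v$, writing $I_hw=u-v-\xi$. Add (\ref{bw}), and use
(\ref{xir}) with $r=|v|$. Since $\frac12\|w\|^2\le\|u\|^2+\|v\|^2$ and
$|w|^2\le2G^2+2|v|^2$, we obtain
\begin{equation}\label{F}
 {\cal F}'+\|v\|^2+\mu{\cal F}\le C\big(\mu G^2+\|u\|^2\big)
 +C\big(G^{-2}\|u\|^2+\mu^2h^2\Lambda\big){\cal F}.
\end{equation}

We now use a continuity argument. Let $K\ge2$, and suppose that $v$ exists on
$[0,T]$ and satisfies there
\begin{equation}\label{boot}
 |v|^2\le KG^2\qquad\hbox{and}\qquad\int_J\|v\|^2\le K\mu G^2
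\end{equation}
for every subinterval $J$ of length at most one. Then Lemma \ref{weight} applies
with $N=CK^2\mu G^4$. Recall that $\mu=c_3G^2$ and
$\mu h^2\le c_3/(c_4\log G)$. If $c_4$ is large in terms of $K$ and $c_3$, the
terms containing $\Lambda$ in (\ref{E}) and (\ref{F}) therefore satisfy
\begin{equation}\label{small}
 C\mu^2h^2\int_s^t\Lambda\le\tfrac14\big(1+\mu(t-s)\big).
\end{equation}
By (\ref{ubd}), (\ref{small}) and Gronwall's inequality in (\ref{F}), for large
$c_3$,
\[
 {\cal F}(t)\le CG^2+C\int_0^te^{-\mu(t-s)/2}\big(\mu G^2+\|u\|^2\big)ds\le CG^2 .
\]
Integrating (\ref{F}) over $J$ then gives $\int_J\|v\|^2\le C\mu G^2$. The
constants in these two bounds do not depend on $K$. Fix $K$ larger than twice
each of them. Then (\ref{boot}) improves itself strictly, and since it holds for
small $T$, it holds on the whole interval of existence. By (\ref{wh1}), $\|w\|$
is bounded on bounded time intervals, so $v$ is global.

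Finally, (\ref{E}), (\ref{ubd}) and (\ref{small}) give
\[
 {\cal E}(t)\le{\cal E}(0)\exp\big\{-\tfrac34\mu t+\tfrac14+CG^2(1+t)\big\},
\]
which decays exponentially when $c_3$ is large. By (\ref{beta}),
$\beta(t)\ge\frac14e^{-N}$ for $t\ge1$. Hence $\|w\|\to0$ exponentially.
\end{proof}

\section{Conclusions}

In the periodic case, nudging recovers every solution with Grashof number at
most $G$ from a number of observations proportional to $G$, and in general it
cannot do so from fewer. The condition $1/h^2\ge c\lambda_1G$ reads
$h^2\limsup|f|\le\nu^2/c$. It does not involve the size of the domain, and a
single small vortex saturates it. This explains why the threshold exceeds the
dimension of the attractor: a mesh fixed in advance must resolve the vortex
wherever it appears.

Several questions are not settled here. With no-slip conditions,
Theorem \ref{sharp} shows that $1/h^2$ must be at least of order $\lambda_1G$,
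while the sufficient conditions are of order $\lambda_1G^2$ for volume elements
\cite{AOT} and $\lambda_1G^2\log G$ for nodal values. We have not closed this gap.
In the periodic case we do not know whether Theorem \ref{main} holds for the
unfiltered feedback under (\ref{I}) alone. For determining modes,
Theorem \ref{sharp}(c) and \cite{JT} place the optimal exponent between $4/5$ and
$1$. Lastly, the forces in Theorem \ref{sharp} are arbitrarily small time-periodic
perturbations of steady ones. For exactly steady forces, the proofs of parts (a)
and (b) give only a stationary reference solution that is linearly unstable for
(\ref{nudge}).

\end{document}
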